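\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Bergman completeness of model domains]
{Hyperconvexity and Bergman completeness of all non-flat
rigid model domains in $\CC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a continuous subharmonic function on $\CC$. We prove
that the domain $\{\re w+\varphi(z)<0\}$ is hyperconvex, and has
positive and complete Bergman metric, unless $\varphi$ is harmonic.
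No growth, sign or homogeneity condition is needed, and the conclusion
passes to all locally hyperconvex subdomains. The analogous statement
fails for the Carath\'eodory and Kobayashi metrics. In $\CC^3$ it fails
even for a strictly plurisubharmonic polynomial.
\end{abstract}
\maketitle

\section{Introduction}

We study the following unbounded pseudoconvex domains.

\begin{definition}
A (rigid) {\it model domain} in $\CC^2$ is a set
$$
\Omega_\varphi=\{(z,w)\in\CC^2\colon \re w+\varphi(z)<0\},
$$
where $\varphi\colon\CC\to\RR$ is continuous and subharmonic. It is
called {\it flat} if $\varphi$ is harmonic.
\end{definition}

Our main result is

\begin{theorem}\label{main}
For a model domain $\Omega_\varphi$ the following are equivalent:
\begin{itemize}
\item[(1)] $\Omega_\varphi$ is not flat;
\item[(2)] $\Omega_\varphi$ is hyperconvex;
\item[(3)] the Bergman metric of $\Omega_\varphi$ is positive and
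complete.
\end{itemize}
\end{theorem}

Here a {\it positive} metric is one that is defined and positive
definite at every point. An open set is {\it hyperconvex} if it carries
a continuous negative plurisubharmonic function tending to $0$ at its
boundary and at infinity. A {\it barrier at infinity} is a negative
plurisubharmonic function tending to $0$ at infinity.
\smallskip

The best known model domains are those of Kohn and Nirenberg
\cite{KN}, for which $\varphi$ is a homogeneous polynomial. Ahn,
Gaussier and Kim \cite{AGK1,AGK2} proved that their Bergman and
Carath\'eodory metrics are positive and complete. Their proof rests on
dilations and on the holomorphic peak function of Bedford and
Forn{\ae}ss \cite{BF}. They also raised the general problem behind
their work: to read the positivity and completeness of the Bergman
metric of an unbounded domain from its defining function.
Theorem \ref{main} solves this problem for rigid model domains in
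$\CC^2$.

Two earlier results apply to non-polynomial defining functions. Chen,
Kamimoto and Ohsawa \cite{CKO} proved, in every dimension, that the
Bergman metric is positive and complete if $\varphi\ge0$ and
$\varphi(z)\to+\infty$ as $|z|\to\infty$. Shcherbina \cite{Sh}
characterized the pseudoconvex domains $\{\re w+F(z,\im w)<0\}$ in
$\CC^2$, with $F$ continuous, on which the Bergman metric is positive.
His theorem contains the positivity statement in Theorem \ref{main}, but
it does not concern completeness. What is new here is the behavior at
infinity. The function $\varphi$ may grow arbitrarily fast, and it may
have arbitrarily deep negative wells.

A barrier at infinity restricts to subdomains, so rigidity is needed
only for a comparison domain. Call a domain $D$ {\it locally
hyperconvex} if each point of $\partial D$ has a neighborhood $U$ with
$D\cap U$ hyperconvex. This holds if $D=\{\rho<0\}$ with $\rho$
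continuous and plurisubharmonic. It also holds if $D$ is pseudoconvex
with Lipschitz boundary \cite{De}.

\begin{theorem}\label{sub}
Every locally hyperconvex domain contained in a non-flat model domain
is hyperconvex, and its Bergman metric is positive and complete.
\end{theorem}

Thus a one-sided bound $\rho\ge\re w+\varphi(z)$ on a continuous
plurisubharmonic defining function suffices. This covers in particular
the non-rigid Kohn--Nirenberg and Forn{\ae}ss domains of \cite{AGK1}.

The metric and the dimension in Theorem \ref{main} are both essential.

\begin{theorem}\label{sharp}
{\rm (a)} There is a smooth strictly subharmonic $\varphi$ such that
all bounded holomorphic functions on $\Omega_\varphi$ are constant and
the Kobayashi distance of $\Omega_\varphi$ is not complete.

{\rm (b)} The polynomial
$$
P(z_1,z_2)=|z_1|^2+|z_1^2z_2|^2+|z_2(z_1^2z_2-1)^2|^2
$$
is strictly plurisubharmonic. The domain
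$\{\re w+P<0\}\subset\CC^3$ has positive Bergman and Carath\'eodory
metrics. However, its Bergman metric is not complete, and it is not
biholomorphic to a bounded domain.
\end{theorem}

Part (a) shows that Theorem \ref{main} cannot be reached through
holomorphic peak functions. Part (b) shows that the question of bounded
realizations recalled in \cite{AGK1} has a negative answer for
non-homogeneous polynomials in higher dimensions. Related examples are a
non-hyperconvex, Bergman complete domain without nonconstant bounded
holomorphic functions \cite{SZ}, and a hyperbolic rigid domain in
$\CC^3$ with nonempty core \cite{GS}.

We use the following extension of the theorem of B{\l}ocki--Pflug
\cite{BP} and Herbort \cite{He} on bounded hyperconvex domains.

\begin{theorem}[Chen \cite{Ch}]\label{chen}
Let a complex manifold carry a smooth negative strictly plurisubharmonic
function $\rho$ such that $\{\rho<-c\}$ is relatively compact for each
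$c>0$. Then its Bergman metric is positive and complete.
\end{theorem}

Our task is therefore to construct a barrier at infinity. We show that
the relative extremal function $u$ of a ball is one. Transport along
complex tangents around the circle $|z|=r$ shifts $\im w$ by the mass of
$\Delta\varphi$ in the disc $|z|<r$. Energy estimates show that $u$ is
almost invariant under this shift, while it is square integrable in
$\im w$. So $u$ is small over a suitable circle. This circle can be
chosen so that the mass inside it is small compared with the heights
$-\re w-\varphi$ under consideration. An explicit comparison function
then controls $u$ inside the circle.

\section{Basic observations for model domains}

\subsection{The extremal function}\label{setup}
Let $\varphi$ be continuous, subharmonic and not harmonic, and put
$\mu=\Delta\varphi/2\pi$.

For the construction of a barrier at infinity we may assume that
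$\varphi$ is smooth. Indeed, let $U_k$ be the logarithmic potential of
the restriction of $\mu$ to $\{k\le|z|<k+1\}$, $k\ge0$. It is
continuous, because $U_k$ and $\varphi-U_k$ are both upper
semicontinuous. Let $\tilde U_k$ be a radial mollification of $U_k$, of
radius less than $1$, with $0\le\tilde U_k-U_k\le2^{-k-1}$. The
difference $\tilde U_k-U_k$ vanishes at distance more than $1$ from the
annulus. So $\tilde\varphi=\varphi+\sum_k(\tilde U_k-U_k)$ is smooth,
subharmonic and not harmonic, and
$\Omega_\varphi\subset\Omega_{\tilde\varphi-1}$.

Assume then that $\varphi$ is smooth. After an affine change of $z$, we
have $\Delta\varphi>0$ on $\{|z|\le3\}$. Put
$$
\Omega=\Omega_\varphi,\qquad H=-\re w-\varphi(z),\qquad y=\im w,
\qquad M(s)=\mu(\{|z|<e^s\}).
$$
The function $-H$ is negative and plurisubharmonic on $\Omega$. The
function $M$ is continuous and nondecreasing, and $M(0)>0$.

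Fix an open ball $B$ with $\overline B\subset\Omega\cap\{|z|<1/2\}$.
Let $u$ be the supremum of all plurisubharmonic functions $v\le0$ on
$\Omega$ such that $v\le-1$ on $B$. Since $B$ is open, $u$ equals its
upper regularization. Hence $u$ is plurisubharmonic and $-1\le u<0$.
The letter $C$ will denote constants that depend only on $\varphi$ and
$B$.

\begin{lemma}\label{comp}
Let $U\subset\Omega$ be open and let $v\le0$ be plurisubharmonic on
$U$. Suppose that $v\le-1$ on $B\cap U$ and that
$\limsup_{U\ni p\to q}v(p)\le u(q)$ for every
$q\in\Omega\cap\partial U$. Then $v\le u$ on $U$.
\end{lemma}

\begin{proof}
The function equal to $\max(u,v)$ on $U$ and to $u$ elsewhere is
plurisubharmonic, and it competes in the definition of $u$.
\end{proof}

\begin{lemma}\label{lip}
There is $C_0\ge1$ such that $u\ge-C_0H$ and
$|u(z,w')-u(z,w)|\le C_0|w'-w|$ on $\Omega$.
\end{lemma}

\begin{proof}
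For large $C_0$ the function $-C_0H$ competes in the definition of $u$.
The maximum of $u$ on the spheres concentric with $B$ is a convex
function of the logarithm of the radius. Enlarging $C_0$, we thus have
\begin{equation}\label{nearB}
u\le-1+C_0\dist(\cdot,B).
\end{equation}
Let $\eta\in\CC\setminus\{0\}$. Lemma \ref{comp} applies to
$v=u(z,w+\eta)-C_0|\eta|$ on $U=\{H>|\eta|\}$, and gives
$u(z,w+\eta)\le u(z,w)+C_0|\eta|$ there. Where $H\le|\eta|$, the right
side of this inequality is nonnegative.
\end{proof}

\subsection{Energy estimates}
The vector field $L=\partial_z-2\varphi_z\partial_w$ satisfies $LH=0$.

\begin{proposition}\label{energy}
For every $T\ge1$,
\begin{equation}\label{hor}
\int_{\{0<H<4T\}}|Lu|^2\,dV\le CT.
\end{equation}
For almost every $z$ with $|z|>2$,
\begin{equation}\label{ver}
\int_{\{\re w<-\varphi(z)\}}|\partial_wu(z,w)|^2\,dA(w)\le C.
\end{equation}
\end{proposition}

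\begin{proof}
For large $j$, let $\Omega_j$ be the component containing $B$ of
$\{H>1/j\}\cap\{|z|^2+|w|^2<j^2\}$. It is a bounded hyperconvex domain.
Let $u_j$ be the relative extremal function of $\overline B$ in
$\Omega_j$. We use the following standard facts \cite{BT,Kl}. The
function $u_j$ is continuous and tends to $0$ at $\partial\Omega_j$.
The measure $(dd^cu_j)^2$ is carried by $\overline B$. Its total mass is
the capacity of $\overline B$ in $\Omega_j$, which is nonincreasing in
$j$.

By \eqref{nearB}, $u=-1$ on $\overline B$, so $u\le u_j$. The
decreasing limit of the $u_j$ competes in the definition of $u$. Hence
$u_j\downarrow u$.

Let $f$ be a smooth convex function on $\RR$ with $-1\le f'\le0$ that
vanishes on $[-\varepsilon,\infty)$ for some $\varepsilon>0$. Then
$f(u_j)$ and $g=-f'(u_j)$ have compact support in $\Omega_j$, and
$$
dd^c\big(f(u_j)\,dd^cu_j\big)
=f''(u_j)\,du_j\wedge d^cu_j\wedge dd^cu_j-g\,(dd^cu_j)^2
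\ge-(dd^cu_j)^2.
$$
We test this against a smooth function $\chi\ge0$ and integrate by
parts, as in \cite{Bl}. The result is
\begin{equation}\label{parts}
\int g\,du_j\wedge d^cu_j\wedge dd^c(-\chi)
\le\int\chi\,(dd^cu_j)^2\le C\sup_B\chi .
\end{equation}
The computation is justified by mollifying $u_j$ near the support of
$f(u_j)$. The mollifications converge uniformly and in $W^{1,2}$ there,
and their Monge--Amp\`ere measures converge weakly.

First take $\chi=T(1-e^{-H/T})$. Then $0\le\chi\le H$ and
$$
dd^c(-\chi)=e^{-H/T}\big(dd^c\varphi+T^{-1}dH\wedge d^cH\big).
$$
The form $du_j\wedge d^cu_j\wedge dH\wedge d^cH$ is a positive constant
multiple of $|Lu_j|^2dV$. Letting $g\uparrow1$, we obtain \eqref{hor}
for $u_j$ on $\Omega_j$. It follows for $u$ by weak lower
semicontinuity of the $L^2$ norm.

Next put $E(z)=\int g\,|\partial_wu_j|^2dA(w)$. This function vanishes
for large $|z|$. The choice $\chi=H$ in \eqref{parts} gives
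$\int E\,\Delta\varphi\,dA\le C$, and therefore
$\int_{|z|<3}E\,dA\le C$. If $\chi=\chi(z)\ge0$ has compact support in
$\{|z|>1/2\}$, then \eqref{parts} gives $\int E\,\Delta\chi\,dA\ge0$.
So on $\{|z|>1/2\}$ the function $E$ agrees almost everywhere with a
subharmonic function. That function is at most $C$ on $\{|z|=2\}$ by the
sub-mean value inequality, and hence on $\{|z|\ge2\}$ by the maximum
principle.

Letting $g\uparrow1$, we find that
$\int\kappa(z)|\partial_wu_j|^2dV\le C\int\kappa\,dA$ for every test
function $\kappa\ge0$ on $\{|z|>2\}$. This inequality also passes to
the limit $u$, and it gives \eqref{ver}.
\end{proof}

\subsection{Transport around circles}
Write $z=e^{s+i\theta}$ and use $(s,\theta,H,y)$ as coordinates. Then
$dV=e^{2s}ds\,d\theta\,dH\,dy$ and $2zL=X-iY$, where
$$
X=\partial_s+\varphi_\theta\,\partial_y,\qquad
Y=\partial_\theta-\varphi_s\,\partial_y .
$$
The flows of $X$ and $Y$ preserve $H$ and act on the fibers
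$\{z=\text{const}\}$ by translations in $y$. By Green's formula,
$\int_0^{2\pi}\varphi_s\,d\theta=2\pi M(s)$. So one full turn along $Y$
translates $y$ by $-2\pi M(s)$.

For an integer $k\ge0$ and a function $v(H,y)$ on a fiber, put
$$
\|v\|_k^2=4^{-k}\int_{\RR}\int_0^{2^{k+2}}v^2\,dH\,dy .
$$
We denote the restriction of $u$ to the fiber over $e^{s+i\theta}$ by
$u_{s,\theta}$, and we define
\begin{gather*}
\lambda_k(s,\theta)=\sup_{y_0\in\RR}
\big\|u_{s,\theta}\,\mathbf 1_{\{|y-y_0|<2^k\}}\big\|_k,\\
e_k(s)=\int_0^{2\pi}\big(\|Xu\|_k^2+\|Yu\|_k^2\big)\,d\theta .
\end{gather*}
Since $u$ is real, $(Xu)^2+(Yu)^2=4|z|^2|Lu|^2$. Thus \eqref{hor} gives
\begin{equation}\label{ek}
\int_{\RR}e_k(s)\,ds\le C2^{-k}.
\end{equation}
By Lemma \ref{lip}, $u$ vanishes at $H=0$, so
$u^2\le H\int_0^\infty(\partial_Hu)^2dH$. Hence \eqref{ver} gives
\begin{equation}\label{fiber}
\lambda_k(s,\theta)\le\|u_{s,\theta}\|_k\le C
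\quad\text{for almost every }(s,\theta)\text{ with }s>1 .
\end{equation}

The first inequality of the next lemma plays the role that the Hardy
inequality of Laptev and Weidl \cite{LW} plays for magnetic fields.

\begin{lemma}\label{transport}
For almost every $(s,\theta)$ with $s>1$,
\begin{gather}
\lambda_k(s,\theta)^6\le C\big(1+4^kM(s)^{-2}\big)\,e_k(s),
\label{turn}\\
|\lambda_k(s+1,\theta)-\lambda_k(s,\theta)|
\le\int_s^{s+1}\|Xu\|_k(t,\theta)\,dt .\label{radial}
\end{gather}
\end{lemma}

\begin{proof}
Each of $X$ and $Y$ becomes a coordinate field after a smooth
translation in $y$ depending on $(s,\theta)$. Such a translation
changes neither $\|\cdot\|_k$ nor $\lambda_k$. A function with an $L^2$
distributional derivative in a coordinate direction is absolutely
continuous on almost every line in that direction, after modification on
a null set. Integration along $X$ now gives \eqref{radial}. Integration
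along one turn of $Y$ gives, for almost every $(s,\theta)$,
\begin{equation}\label{shift}
\big\|u_{s,\theta}(H,y+2\pi M(s))-u_{s,\theta}(H,y)\big\|_k
\le\sqrt{2\pi e_k(s)} .
\end{equation}

Let $n=\lceil 2^k/M(s)\rceil$ and $d=n\sqrt{e_k(s)}$. Fix $y_0\in\RR$
and an integer $J\ge1$. The $J$ windows
$$
\{|y-y_0-2\pi mnM(s)|<2^k\},\qquad m=0,\dots,J-1,
$$
are disjoint. By \eqref{fiber}, the norm of $u_{s,\theta}$ on one of
them is at most $CJ^{-1/2}$. We compare this window with the first one
by using \eqref{shift} at most $Jn$ times. This yields
$$
\lambda_k(s,\theta)\le CJ^{-1/2}+CJd .
$$
If $0<d<1$, the choice $J=\lceil d^{-2/3}\rceil$ gives
$\lambda_k\le Cd^{1/3}$. The same bound holds for $d=0$, by letting
$J\to\infty$, and for $d\ge1$, by \eqref{fiber}. This is \eqref{turn}.
\end{proof}

These integral norms detect the values of $u$ at single points with
only a logarithmic loss.

\begin{lemma}\label{thick}
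For each $\tau\in(0,1)$ there is $c_\tau>0$ with the following
property. If the fiber over $e^{s+i\theta}$ contains a point at which
$u<-\tau$ and $H<2^K$, $K\ge1$, then
$$
\Lambda_K(s,\theta):=\sum_{k=0}^K(k+1)^6\lambda_k(s,\theta)^6
\ge c_\tau .
$$
\end{lemma}

\begin{proof}
Let $w_0$ be the point and $H_0$ the value of $H$ there. Put
$r=\tau/(2C_0)$. By Lemma \ref{lip}, $H_0>2r$, and $u\le-\tau/2$ on the
disc $|w-w_0|\le r$. If $H_0<2$, then $\lambda_0\ge\tau r/2$.

Otherwise $2^k\le H_0<2^{k+1}$ for some $1\le k<K$. The disc
$|w-w_0|<2^k$ then lies in the fiber and in the box
$\{H<2^{k+2},\ |y-\im w_0|<2^k\}$. The function $-u$ is positive and
superharmonic on this disc. Therefore
$$
-u\ge\frac\tau2\,\frac{\log(2^k/|w-w_0|)}{\log(2^k/r)}
\qquad\text{for } r\le|w-w_0|<2^k .
$$
In particular $-u\ge\tau\log2/(2\log(2^k/r))$ on the disc
$|w-w_0|<2^{k-1}$. So $(k+1)\lambda_k$ is bounded below by a positive
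constant independent of $k$.
\end{proof}

\section{Construction of the barrier and completeness}

The central statement of the paper is

\begin{theorem}\label{barrier}
Every non-flat model domain has a barrier at infinity. More precisely,
in the setting of \S\ref{setup}, $u(z,w)\to0$ as $|z|+|w|\to\infty$ in
$\Omega$.
\end{theorem}

Fix $\tau\in(0,1)$. From now on $T=2^K$ is a power of $2$. The phrase
``$T$ large'' means that $T$ exceeds a bound depending on $\tau$,
$\varphi$ and $B$. We first choose a circle adapted to $T$ and estimate
$u$ outside it.

\begin{proposition}\label{outside}
For every large $T$ there is $R=R_T>e$ such that
\begin{equation}\label{mass}
\mu(\{|z|<R\})\le T^{2/3},\qquad
\int_1^{\log R}M(s)\,ds\le T^{1+\tau},
\end{equation}
and
\begin{equation}\label{out}
-u\le2\tau+H/T\qquad\text{on }\Omega\cap\{|z|\ge R\}.
\end{equation}
\end{proposition}

\begin{proof}
Define $S'<S$ by
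$$
\int_1^{S'}M\,ds=\tfrac12T^{1+\tau},\qquad
\int_1^{S}M\,ds=T^{1+\tau}.
$$
Note that $S'\to\infty$ as $T\to\infty$. We claim that there are numbers
$s_T\le S$ such that $M(s_T)\le T^{2/3}$ and
\begin{equation}\label{good}
s_T\to\infty,\qquad
\int_0^{2\pi}\Lambda_K(s_T,\theta)\,d\theta\to0
\qquad\text{as }T\to\infty .
\end{equation}
For each large $T$ we distinguish two cases.
\smallskip

{\it Case 1: $M(S)\le T^{2/3}$.} Recall that $M\ge M(0)>0$ on
$[0,\infty)$. For $k\le K$, \eqref{turn} and \eqref{ek} give
\begin{align*}
\int_{S'}^S\int_0^{2\pi}\lambda_k^6\,d\theta\,M(s)\,ds
&\le C\int_{S'}^S\Big(M+\frac{4^k}{M}\Big)e_k\,ds\\
&\le C(T^{2/3}+4^k)2^{-k}\le CT .
\end{align*}
The measure $M(s)\,ds$ has mass $T^{1+\tau}/2$ on $[S',S]$. Hence there
is $s_T\in[S',S]$ with
$$
\int_0^{2\pi}\Lambda_K(s_T,\theta)\,d\theta\le C(K+1)^7T^{-\tau}.
$$

{\it Case 2: $M(S)>T^{2/3}$.} Choose $\sigma<S$ with
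$M(\sigma)=T^{2/3}$. Then $\sigma\to\infty$ as $T\to\infty$. Put
$\varepsilon_k=\int_{\sigma-1}^\infty e_k\,ds$. For $k\le K$,
\eqref{turn} gives
$$
\int_\sigma^{\sigma+1}\int_0^{2\pi}\lambda_k^6\,d\theta\,ds
\le C(1+4^kT^{-4/3})\,\varepsilon_k\le C2^{2k/3}\varepsilon_k .
$$
By \eqref{fiber} and \eqref{radial}, for almost every $(s,\theta)$ with
$s>1$,
$$
\lambda_k(s,\theta)^6\le C\lambda_k(s+1,\theta)^6
+C\int_s^{s+1}\|Xu\|_k^2(t,\theta)\,dt .
$$
So the same integral bound holds over $[\sigma-1,\sigma]$. Hence there
is $s_T\in[\sigma-1,\sigma]$ with
$$
\int_0^{2\pi}\Lambda_K(s_T,\theta)\,d\theta
\le C\sum_{k=0}^\infty(k+1)^62^{2k/3}\varepsilon_k .
$$
By \eqref{ek}, $\varepsilon_k\le C2^{-k}$, and each $\varepsilon_k$
tends to $0$ as $\sigma\to\infty$. The sum therefore tends to $0$ by
dominated convergence. This proves the claim.
\smallskip

Let $O$ be the set of points of the circle $|z|=e^{s_T}$ whose fiber
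contains a point with $u<-\tau$ and $H<T$. It is open, because $u$ is
upper semicontinuous. By Lemma \ref{thick} and \eqref{good}, its angular
measure $|O|$ tends to $0$ as $T\to\infty$. Let $\omega$ be the Poisson
integral of $\mathbf 1_O$ in the disc $|z|<e^{s_T}$. On
$U=\Omega\cap\{1<|z|<e^{s_T}\}$ consider
$$
v=-\tau-\frac HT-\omega(z)-\Big(1-\frac{\log|z|}{s_T}\Big).
$$
This function is negative and plurisubharmonic, and $B\cap U=\emptyset$.
Its upper limit is at most $-1$ at the points of $\Omega\cap\partial U$
where $|z|=1$, or $z\in O$, or $H\ge T$. At the remaining points of
$\Omega\cap\partial U$ we have $u\ge-\tau$. So $v\le u$ by Lemma
\ref{comp}.

Put $R=e^{s_T-1}$. Then \eqref{mass} holds. On $|z|=R$ we have
$\omega\le C|O|$, and hence
$$
-u\le\tau+H/T+C|O|+1/s_T\le2\tau+H/T
$$
for large $T$. A second application of Lemma \ref{comp}, to
$v=-2\tau-H/T$ on $\Omega\cap\{|z|>R\}$, gives \eqref{out}.
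\end{proof}

We now estimate $u$ inside the circle, at heights comparable to
$\tau T$.

\begin{proposition}\label{inside}
Let $T$ be large and $0<r<R_T$. There is a subset $N$ of the circle
$|z|=r$, of angular measure at most $C\tau^{-1}T^{-1/3}$, such that
$$
-u(z,w)\le15\tau\quad\text{whenever}\quad
|z|=r,\ z\notin N,\ \tau T/2<H\le\tau T .
$$
\end{proposition}

\begin{proof}
Write $R=R_T$. Let
$$
G(z)=\int_{|a|<R}\log\Big|\frac{R^2-\bar az}{R(z-a)}\Big|\,d\mu(a)
$$
be the Green potential of $\mu$ in the disc $|z|<R$. It is nonnegative
and superharmonic, and $\varphi+G$ is harmonic. By \eqref{mass},
\begin{equation}\label{G0}
G(0)=\int_{-\infty}^{\log R}M(s)\,ds\le C+T^{1+\tau}.
\end{equation}
Put
$$
Q(z)=G(z)-G(0)=\int_{|a|<R}
\Big(\log\Big|1-\frac{\bar az}{R^2}\Big|
-\log\Big|1-\frac za\Big|\Big)\,d\mu(a).
$$

We need two bounds on $Q$. For $|z|\le1$ and $|a|\ge2$ the integrand is
bounded. The part $|a|<2$ contributes a bounded amount, since $\mu$ has
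a smooth density. So \eqref{mass} gives
\begin{equation}\label{Q1}
|Q|\le CT^{2/3}\quad\text{on }\{|z|\le1\}.
\end{equation}
For any $t>0$, the mean of $\log|1-te^{i\theta}|$ is $\log^+t$, while
its positive part is at most $\log2+\log^+t$. So the mean of its
negative part is at most $\log2$. Also $\log|1-\bar az/R^2|\le\log2$.
It follows from \eqref{mass} that
$$
\int_0^{2\pi}Q^+(re^{i\theta})\,d\theta\le CT^{2/3}.
$$
Thus the set $N=\{z\colon|z|=r,\ Q(z)>\tau T/4\}$ has the required
measure.

Let $h$ be holomorphic on $|z|<R$ with $\re h=\varphi+Q$ and
$\im h(0)=0$, and put $W=w+h(z)$. Then
\begin{equation}\label{ReW}
\re W=Q-H\le G\quad\text{on }U:=\Omega\cap\{|z|<R\}.
\end{equation}
By \eqref{Q1} and the Borel--Carath\'eodory inequality,
$|W|\le CT^{2/3}$ on $B$. With $A=T^{1+2\tau}$, define
$$
V=\log\frac{|1-e^{W/A}|}2-\frac{G(z)}A .
$$
This function is plurisubharmonic on $U$. We have
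$|1-e^\zeta|\le2e^{\max(\re\zeta,0)}$, so \eqref{ReW} gives $V\le0$. On
$B$ we have $|W/A|\le CT^{-1/3}$, and so $V\le-\frac14\log T$ there for
large $T$. In view of \eqref{out}, Lemma \ref{comp} applies to
$v=4V/\log T-2\tau-H/T$. Hence
\begin{equation}\label{in}
-u\le2\tau+\frac HT-\frac{4V}{\log T}\quad\text{on }U.
\end{equation}

Now let $|z|=r$, $z\notin N$ and $\tau T/2<H\le\tau T$. By \eqref{ReW},
$\re W\le-\tau T/4$. Therefore
$$
|1-e^{W/A}|\ge1-\exp(-\tau T^{-2\tau}/4)\ge\tau T^{-2\tau}/8 .
$$
By \eqref{G0}, $G(z)\le C+T^{1+\tau}+\tau T/4\le A$ for large $T$. So
$$
V\ge\log(\tau/16)-2\tau\log T-1\ge-3\tau\log T
$$
for large $T$. Now \eqref{in} gives $-u\le15\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}]
Choose a power $T_0$ of $2$ so large that both propositions hold for
$T\ge T_0$. Require also that the bounds $C\tau^{-1}T^{-1/3}$, summed
over the powers $T\ge T_0$ of $2$, total at most $2\pi\tau$. Put
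$r=R_{T_0}$. Let $N$ be the union of the exceptional sets on the circle
$|z|=r$ given by Proposition \ref{inside}, taken over all $T\ge T_0$
with $R_T>r$.

Consider a point of $\Omega$ with $|z|=r$ and $z\notin N$. If
$H\le\tau T_0$, then $-u\le3\tau$ by \eqref{out}. Otherwise
$\tau T/2<H\le\tau T$ for some $T>T_0$. If $R_T\le r$, then again
$-u\le3\tau$ by \eqref{out}. If $R_T>r$, then $-u\le15\tau$ by
Proposition \ref{inside}.

So the open set $O$ of points of this circle whose fiber meets
$\{u<-15\tau\}$ has angular measure at most $2\pi\tau$. Let $\omega$ be
the Poisson integral of $\mathbf 1_O$ on $\{|z|>r\}\cup\{\infty\}$. By
Lemma \ref{comp}, $-u\le15\tau+\omega(z)$ for $|z|>r$. Since
$\omega(\infty)\le\tau$ and $\tau$ was arbitrary, we conclude that
\begin{equation}\label{far}
\sup_w|u(z,w)|\to0\quad\text{as }|z|\to\infty .
\end{equation}

It remains to let $w\to\infty$ with $z$ bounded. Given $\varepsilon>0$,
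use \eqref{far} to choose $R>1$ with $-u\le\varepsilon$ for $|z|\ge R$.
Put $b=1+\max_{|z|\le R}(-\varphi)$. The pluriharmonic function
$\re\frac1{b-w}$ is positive on $\Omega\cap\{|z|\le R\}$. For a large
constant $b'$, Lemma \ref{comp} gives
$$
-u\le\varepsilon+b'\re\frac1{b-w}\quad\text{on }\Omega\cap\{|z|<R\}.
$$
Thus $\limsup(-u)\le\varepsilon$ at infinity, and the theorem follows.
\end{proof}

The passage from a barrier at infinity to completeness is standard
(compare \cite{NP}). We include the argument.

\begin{proposition}\label{global}
Let $D\subset\CC^n$ be a locally hyperconvex domain with a barrier at
infinity. Then $D$ is hyperconvex, and its Bergman metric is positive
and complete.
\end{proposition}

\begin{proof}
Let $v$ be the extremal function of a ball $B\Subset D$, defined as in
\S\ref{setup}. It is negative, and it satisfies Lemma \ref{comp} and
\eqref{nearB}. It dominates a positive multiple of the barrier, so
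$v\to0$ at infinity.

Given $\varepsilon>0$, take a ball $B'\supset\overline B$ outside which
$v\ge-\varepsilon$. The component $D'$ of $D\cap B'$ containing $B$ is
bounded and locally hyperconvex. It is therefore hyperconvex, by the
theorem of Kerzman and Rosay \cite{KR}. Let $\rho'$ be a negative
plurisubharmonic exhaustion of $D'$ with $\rho'\le-1$ on $B$. By Lemma
\ref{comp}, $v\ge\rho'-\varepsilon$ on $D'$, and $v\ge-\varepsilon$ on
the other components of $D\cap B'$. Hence $v\to0$ at $\partial D$ as
well.

Continuity of $v$ follows by Walsh's argument \cite{Wa}. Given
$\varepsilon>0$, choose a small $\delta>0$ with $v\ge-\varepsilon$
within distance $\delta$ of $\partial D$. For $\eta\in\CC^n$ with
$\|\eta\|<\delta$, Lemma \ref{comp} gives
$v(p+\eta)\le v(p)+\varepsilon+C_0\|\eta\|$ wherever
$\dist(p,\partial D)>\delta$. So $v$ is continuous, and $D$ is
hyperconvex.

For $k\ge1$ choose $a_k>\|p\|^2$ on the compact set $\{v\le-1/k\}$.
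Then choose $b_k>0$ so large that $b_k(v+1/k)<\|p\|^2-a_k$ on
$\{v\le-2/k\}$. Define
$$
v_k=\max\big(\|p\|^2-a_k-b_k/k,\ b_kv\big)
\quad\text{on }\{v\le-1/k\},
$$
and $v_k=b_kv$ elsewhere. Then $v_k$ is a bounded, continuous, negative
plurisubharmonic function. It tends to $0$ at $\partial D$ and at
infinity, and it is strictly plurisubharmonic on $\{v<-2/k\}$. The sum
$\rho=\sum_k2^{-k}v_k/\sup|v_k|$ is a continuous, negative, strictly
plurisubharmonic exhaustion. Richberg's theorem \cite{Ri} provides a
smooth strictly plurisubharmonic function between $\rho$ and $\rho/2$.
Theorem \ref{chen} now applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sub}]
Theorem \ref{sub} follows from Theorem \ref{barrier} and Proposition
\ref{global}. A model domain is locally hyperconvex, so (1) implies (2)
and (3) in Theorem \ref{main}. A flat model domain is biholomorphic to
the product of $\CC$ and a half-plane. This product is not hyperconvex
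and has no nonzero $L^2$ holomorphic functions.
\end{proof}

We close the section with the example concerning the other two metrics.

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm (a)}]
For $0<\delta_j\le1$, the function
$$
\varphi(z)=\log(1+|z|^2)+\sum_{j\ge1}2^{-j}\log(|z-j|^2+\delta_j)
$$
is smooth and strictly subharmonic. It satisfies
$\varphi\le C\log(2+|z|)$, with $C$ independent of the $\delta_j$.
Choose the $\delta_j$ so small that $\varphi(j)\le-2^j$ for all $j$.

Let $f$ be bounded and holomorphic on $\Omega_\varphi$. Let
$\chi\in C^\infty_c(\RR)$ be supported in an interval $[\alpha,\beta]$
not containing $0$, and put $k(w)=\int\chi(t)e^{tw}dt$. Two integrations
by parts give
$$
|k(x+iy)|\le\frac{m(x)}{1+y^2},\qquad
m(x)=C_\chi(1+x^2)\max(e^{\alpha x},e^{\beta x}).
$$
By Cauchy's theorem, the integral
$$
F(z,w)=\int_{\RR}f(z,c+iy)\,k(w-c-iy)\,dy,\qquad c<-\varphi(z),
$$
does not depend on $c$. Hence $F$ is entire, and
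$|F(z,w)|\le\pi\,m(\re w-c)\sup|f|$.

If $\beta<0$, letting $c\to-\infty$ shows that $F\equiv0$. If
$\alpha>0$, take $c=-\varphi(z)-1$. For fixed $w$, we see that
$F(\cdot,w)$ has polynomial growth and tends to $0$ along the positive
integers. So again $F\equiv0$. Consequently the Fourier transform of the
bounded function $y\mapsto f(z,c+iy)$ is supported at the origin, and
this function is constant. Thus $f$ is a bounded entire function of $z$
alone, and it is constant.

Next choose $a>0$ with $\varphi(z)<aj$ for $|z|\le4^j$ and all $j\ge1$.
Put $p_j=(j,-aj)$ and $q_j=(j+1,-aj)$. The disc
$\{|z|<4^j\}\times\{-aj\}$ lies in $\Omega_\varphi$, so the Kobayashi
distance from $p_j$ to $q_j$ is $O(4^{-j})$. The half-plane
$\{j+1\}\times\{\re w<2^{j+1}\}$ lies in $\Omega_\varphi$, so the
distance from $q_j$ to $p_{j+1}$ is $O(2^{-j})$. Hence $(p_j)$ is a
Cauchy sequence that tends to infinity.
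\end{proof}

\section{Higher dimensions}

Barriers at infinity can be combined by taking maxima. This gives a
sufficient condition in every dimension.

\begin{theorem}
Let $\varphi_1,\dots,\varphi_n$ be continuous subharmonic functions on
$\CC$, none of them harmonic. Then every locally hyperconvex domain
contained in
$$
\{(z,w)\in\CC^n\times\CC\colon\re w+\max_k\varphi_k(z_k)<0\}
$$
is hyperconvex, and its Bergman metric is positive and complete.
\end{theorem}

\begin{proof}
Let $u_k$ be a barrier at infinity for $\Omega_{\varphi_k}$. Then
$\max_ku_k(z_k,w)$ is a barrier at infinity for the given domain, and
Proposition \ref{global} applies.
\end{proof}

Strict plurisubharmonicity of the defining function, however, is not
enough.

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm (b)}]
Write $P=\|F\|^2$, where
$$
F=\big(z_1,\ z_1^2z_2,\ z_2(z_1^2z_2-1)^2\big),
$$
and let $D=\{\re w+P<0\}$. The map $F$ is an immersion: use
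$(F_1,F_2)$ where $z_1\ne0$ and $(F_1,F_3)$ where $z_1=0$. So $P$ is
strictly plurisubharmonic. The bounded holomorphic functions $1/(1-w)$
and $F_i/(1-w)$ define an immersion of $D$. Hence the Carath\'eodory
metric of $D$ is positive. The function $e^{\re w+P}$ is bounded and
strictly plurisubharmonic on $D$. By a theorem of Chen and Zhang
\cite{CZ}, a Stein manifold carrying a bounded continuous strictly
plurisubharmonic function has a positive Bergman metric, and this
applies to $D$.

Consider the map
$$
\Psi(x,v,w)=\Big(x,\ \frac1{x^2}+\frac vx,\ w\Big),\qquad x\ne0 .
$$
It is injective, with Jacobian determinant $1/x$. We have
$$
F\circ\Psi=\big(x,\ 1+xv,\ (1+xv)v^2\big).
$$
So $P\circ\Psi$ extends across $x=0$ as a polynomial, equal to $1$ at
$x=v=0$. Therefore, for a small polydisc $U$ centered at $(0,0,-2)$, the
map $\Psi$ sends $U\setminus\{x=0\}$ into $D$. Put
$\gamma(x)=\Psi(x,0,-2)$. Then $\gamma(x)\to\infty$ as $x\to0$.

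Let $(f_j)$ be an orthonormal basis of the Bergman space of $D$. For
every $f$ in this space, $(f\circ\Psi)/x$ is square integrable on
$U\setminus\{x=0\}$, with norm at most $\|f\|$. It therefore extends
holomorphically to $U$. It follows that
$x\mapsto\big(f_j(\gamma(x))/x\big)_j$ extends to a holomorphic map into
$\ell^2$ near $x=0$. This map is not identically zero. After factoring
out a power of $x$, the Bergman kernel on the diagonal takes the form
$$
K_D(\gamma(x),\gamma(x))=|x|^{2m}\kappa(x),
$$
with $\kappa$ smooth and positive near $0$. So the pullback of the
Bergman metric by $\gamma$ extends smoothly across $0$. The image of a
radius is then a curve of finite length that tends to infinity, and the
metric is not complete.

Finally, suppose that $\Phi\colon D\to\CC^3$ is bounded and holomorphic,
and that its Jacobian determinant $J$ has no zeros. Then $\Phi\circ\Psi$
extends holomorphically to $U$. So does its Jacobian determinant
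$(J\circ\Psi)/x$. Thus $J\circ\gamma$ extends holomorphically across
$0$ and vanishes there. The function $J$ therefore has positive winding
number along the image under $\gamma$ of a small circle. This is
impossible, since $D$ is diffeomorphic to $\RR^6$. Hence $D$ is not
biholomorphic to a bounded domain.
\end{proof}

The absence of bounded maps with nonvanishing Jacobian was obtained in
\cite{OA} for a different, negatively pinched, domain in $\CC^3$.

\begin{remark}
We have not shown that every domain $\{\re w+F(z,\im w)<0\}$ of
\cite{Sh} with positive Bergman metric is Bergman complete. Theorem
\ref{sub} covers those that are locally hyperconvex and lie in a
non-flat model domain. The general case would need a substitute for the
translation in \eqref{shift}. Nor do our arguments address the bounded
realization of the homogeneous Kohn--Nirenberg domains themselves.
\end{remark}

\end{document}
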